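\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bp}{\bm{p}}

\title{A Short Proof of the Subsidy Theorem for Fair Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who auctions one item per round and must guarantee each
group of buyers a minimum share of the items. Fallah, Jordan, and Ulichney showed
that the revenue-optimal auction adds a group-specific subsidy to the virtual
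values. We give a short proof of this theorem for any number of groups. In the
static case, we take the largest subsidies, below a fixed cap, at which no
subsidized group exceeds its quota. Adding up winning probabilities shows that
every quota is then met, and one inequality shows that the resulting auction is
optimal and essentially unique. Beyond Myerson's payment identity, the proof
needs only bounded convergence and the fact that a continuous function on a
compact set has a maximum. The same inequality yields the dynamic allocation
rule, participation bonus, and entry fee. Finally, we extend the argument to
unbounded and irregular virtual values.
\end{abstract}

\section{Introduction}

Public sellers often promise part of what they auction to particular groups of
buyers. Small-business targets in procurement and quotas for affordable housing
are familiar examples. A seller who has made such promises wants to keep them
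while giving up as little revenue as possible.

\citet{FJU}, henceforth FJU, solve this problem for a seller who offers one item
in each of $T$ rounds. Their central finding is that the optimal auction ranks
buyers by virtual value plus a subsidy that depends only on the buyer's group.
They prove this first for a single round, and then use that result to start a
backward induction. This paper gives a simpler proof of their characterization.

We start with the static case, where most of the work lies. The original proof
takes an optimal allocation as given, fixes the set of profiles at which the item
is sold, and compares the losses on exchanged regions. It then varies that set
and aligns the reserve prices through two geometric cases. The shortest
alternative we know is Lagrangian duality, as used by \citet{CMV} for a related
problem. That route rests on the existence of optimal multipliers for an
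infinite-dimensional program, which is the substance of the theorem and which
does not follow from feasibility alone (Section~\ref{sec:extension}).

We construct the subsidies directly. Among all subsidy vectors in a box at which
no subsidized group wins too often, choose one with the largest sum. A group that
misses its quota must be at the cap, because otherwise we could raise its subsidy.
But then the item always goes to a subsidized group, although together these groups
win with probability less than one. This contradiction is the whole existence
argument. It uses no duality, separation, or fixed-point theorem, and no
convexity or derivative of a dual function. It treats any number of groups at
once, needs no separate case for quotas that sum to one, and proves that an
optimal auction exists. The complete static proof is Appendix~\ref{app:static}.

We then turn to the dynamic case. After continuation utilities are absorbed into
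the payments, a round becomes a static auction in which the subsidy of a group is
the total future surplus that follows its win. The inequality from the static
proof then gives the allocation and the payments together. Thus our
Theorem~\ref{thm:static} contains Theorems~1 and~3 of FJU, and our
Theorem~\ref{thm:dynamic} contains their Theorems~2 and~4. A final section removes
the boundedness and regularity of virtual values. The main proofs do not depend
on that section.

\subsection{Related Work}

The characterization is due to FJU. Our contribution is the proof, whose
ingredients have the following precedents.

\paragraph{Auctions with Allocation Constraints}
\citet{PV} show that a flat subsidy is the efficient way to ensure that one target
group wins often enough. \citet{CMV} obtain shifted virtual values under coverage
constraints in advertising auctions, by appealing to strong duality and fixing
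optimal dual variables. They also observe that a prescribed coverage can be
reached by greedily raising the shifts of under-served bidders. Our verification
step is the classical sufficiency argument for multipliers \citep{Everett},
applied to the virtual surplus of \citet{Myerson}.

\paragraph{Monotone Price Adjustment}
Finding additive weights that give cells of prescribed mass is the problem of
semi-discrete optimal transport \citep{AHA}. Solving it by moving one weight at a
time goes back to \citet{OP} and \citet{CKO}; see the survey of \citet{MT}. The same
idea drives the ascending process of \citet{KC}, and \citet{GJ} survey existence
theorems that rest on substitutability and on a pair of sub- and supersolutions.
Our Lemma~\ref{lem:subsidy} is a maximal-subsolution argument in this tradition.
Here the choice of subsolutions builds in the inequality constraints, the cap
takes the place of a supersolution, and no iteration is needed.

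\paragraph{Dynamic Mechanism Design}
Treating continuation utilities as transfers is a standard device; see \citet{BV}
for an introduction to the area. FJU use it in their own dynamic proofs. Our
dynamic argument is a condensed form of theirs, so the main simplification is in
the static case.

\section{Model}\label{sec:model}

We use the model of FJU. A seller faces $L$ groups of $n$ buyers for $T$ rounds
and has one indivisible item in each round.\footnote{Equal group sizes are only a
notational convenience.} In round $t$, buyer $(i,k)$ has a private value
$v^t_{i,k}$ with distribution $F_i^t$, density $f_i^t$, and support
$[\underline v_i^t,\bar v_i^t]$. All values are independent. We omit $t$ when the
round is clear.

\paragraph{Mechanisms and utilities:}
Given the bids and the earlier allocations, the seller chooses
$x_{i,k}\in\{0,1\}$ with $\sum_{i,k}x_{i,k}\le1$ and payments $p_{i,k}$. All rules
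are measurable and payments are integrable. The \emph{outcome}
$i^*\in\{0,1,\dots,L\}$ is the winner's group, with $i^*=0$ if the seller keeps
the item. In that round, buyer $(i,k)$ receives $v_{i,k}x_{i,k}-p_{i,k}$ and the
seller receives $\sum_{i,k}p_{i,k}$. Everyone discounts by $\delta\in(0,1]$.

\paragraph{The fairness constraint:}
The quotas satisfy $\alpha_i\ge0$ and $\sum_i\alpha_i\le1$. The discounted number
of items won by group $i$ must be at least $\alpha_i\sum_{t=1}^T\delta^{t-1}$,
where the last item is counted in expectation given the history. For $T=1$, a
mechanism is therefore \emph{fair} if $\Prb(i^*=i)\ge\alpha_i$ for every
$i\in[L]$.

\paragraph{Truthful mechanisms:}
A mechanism is \emph{ex post incentive compatible} (EPIC) if in every round,
whatever the other current bids, a truthful bid maximizes the buyer's current
utility plus her discounted expected future utility. It is \emph{individually
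rational} (IR) if every type expects at least as much from bidding as from
skipping the round. For $T=1$, skipping yields zero. The seller maximizes expected
revenue subject to fairness, EPIC, and IR.

\begin{assumption}\label{as:regular}
Each virtual value $\phi_i(v):=v-(1-F_i(v))/f_i(v)$ is a strictly increasing real
function on $[\underline v_i,\bar v_i]$. In particular, it is bounded.
\end{assumption}

\section{The Static Case}\label{sec:static}

Let $T=1$. The only result from auction theory that our main proofs use is the
following, which makes no reference to fairness. See \citet[Chapters~9
and~13]{AGT} for the ex post form.

\begin{proposition}[\citealp{Myerson}]\label{prop:myerson}
For an allocation rule $\bx$, let
\[
\tau_{i,k}(\bv):=v_{i,k}\,x_{i,k}(\bv)-\int_{\underline v_i}^{v_{i,k}}
x_{i,k}(z,\bv_{-(i,k)})\,dz .
\]
A one-round mechanism $(\bx,\bp)$ is EPIC if and only if each $x_{i,k}$ is
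nondecreasing in $v_{i,k}$ and $p_{i,k}=\tau_{i,k}-u_{i,k}$ for some function
$u_{i,k}$ of the other buyers' bids. In that case,
$\E[\tau_{i,k}]=\E[\phi_i(v_{i,k})x_{i,k}]$.
\end{proposition}

\paragraph{Score rules:}
Write $v_i:=\max_k v_{i,k}$, $Y_i:=\phi_i(v_i)$, and $Y_0:=0$. Take a nonempty set
$J\subseteq\{0,\dots,L\}$ of outcomes and real weights $(w_j)_{j\in J}$. A buyer
in a group $i\in J$ has the \emph{score} $\phi_i(v_{i,k})+w_i$. If $0\in J$, the
seller also competes, with score $w_0$. The \emph{score rule} $\bx^w$ gives the
item to the highest score, which equals $\max_{j\in J}(Y_j+w_j)$, and breaks ties
in a fixed order. Ties have probability zero, because the variables
$\phi_i(v_{i,k})$ are independent and atomless. For a subsidy vector
$\eta\in[0,\infty)^L$, we write $\bx^\eta$ for the score rule with
$J=\{0,\dots,L\}$ and $\eta_0:=0$.

\begin{theorem}\label{thm:static}
Suppose Assumption~\ref{as:regular} holds. There exist $\eta_1,\dots,\eta_L\ge0$
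such that $\bx^\eta$, with payments $\tau_{i,k}$, is an optimal fair mechanism.
Every optimal fair mechanism has the following properties, up to a set of measure
zero.
\begin{enumerate}[label=(\roman*)]
\item The winner has the highest value in her group.
\item Group $i$ wins exactly when $(v_1,\dots,v_L)$ lies in
\[
G_i=\bigl\{\phi_i(v_i)+\eta_i\ge0\ \text{ and }\
\phi_i(v_i)+\eta_i\ge\phi_j(v_j)+\eta_j\ \text{ for all }j\in[L]\bigr\}.
\]
\end{enumerate}
Moreover, $\Prb(G_i)=\alpha_i$ whenever $\eta_i>0$.
\end{theorem}

For two groups, setting $\gamma:=\eta_2-\eta_1$ gives the form stated by FJU:
\begin{align*}
G_1&=\{\phi_1(v_1)\ge\phi_2(v_2)+\gamma\ \text{ and }\ \phi_1(v_1)\ge-\eta_1\},\\
G_2&=\{\phi_2(v_2)\ge\phi_1(v_1)-\gamma\ \text{ and }\ \phi_2(v_2)\ge-\eta_2\}.
\end{align*}
The last sentence of the theorem gives the binding conditions of their
Proposition~2 for these subsidies. For instance, $\gamma>0$ implies $\eta_2>0$,
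and hence $\Prb(G_2)=\alpha_2$.

The proof, in Appendix~\ref{app:static}, combines two observations. First, a score
rule would be optimal if the seller earned an extra $\eta_i$ whenever group $i$
won. Second, we can choose $\eta$ so that this rule is fair and every subsidized
group receives exactly its quota. No fair mechanism earns less of the fictitious
extra income than this one does, so none can earn more actual revenue.

\section{The Dynamic Case}\label{sec:dynamic}

We follow the backward induction of FJU and adopt their simplifying assumption.

\begin{assumption}\label{as:sell}
The item is sold in every round $t<T$.
\end{assumption}

The state is the vector $R$ of residual quotas. It starts at
$R_i=\alpha_i\sum_{t=1}^T\delta^{t-1}$ and moves to $R[j]:=(R-e_j)/\delta$ when
group $j$ wins, where $e_j$ is the $j$th unit vector. Let $\mu^t(R)$ and
$\nu_i^t(R)$ be the expected utilities of the seller and of a buyer in group $i$
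from round $t$ onward, discounted to round $t$. They equal $-\infty$ if the
residual quotas cannot be met. In round $T$, the quotas can be met exactly when
$\sum_i\max\{R_i,0\}\le1$, and Theorem~\ref{thm:static} with quotas
$\max\{R_i,0\}$ then determines $\mu^T$ and $\nu_i^T$.

\paragraph{The problem in round $t$:}
Fix $t<T$ and $R$, and abbreviate
\[
\mu(j):=\mu^{t+1}(R[j]),\qquad \nu_i(j):=\nu_i^{t+1}(R[j]),\qquad
J:=\{j\in[L]:\mu(j)>-\infty\}.
\]
If $J$ is empty, the state is infeasible. Otherwise, the seller chooses a
mechanism with $i^*\in J$ to maximize $\E[\sum_{i,k}p_{i,k}+\delta\mu(i^*)]$. The
EPIC and IR constraints apply to the total utility
$v_{i,k}x_{i,k}-p_{i,k}+\delta\nu_i(i^*)$ of buyer $(i,k)$. If she skips the round,
the seller runs the optimal auction among the remaining buyers. Writing $i^\circ$
for its outcome, her outside option is $o_i:=\delta\,\E[\nu_i(i^\circ)]$.\footnote{If
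$n=1$, the absent buyer's group is removed from $J$, unless it is the only feasible
group, in which case $i^\circ=i$. Parts (i) and (ii) of Theorem~\ref{thm:dynamic}
hold for arbitrary real numbers $o_i$, so they do not depend on this convention.}

\begin{theorem}\label{thm:dynamic}
Suppose Assumptions~\ref{as:regular} and~\ref{as:sell} hold and $J\ne\emptyset$.
For $j\in J$, let
\[
w_j:=\delta\Bigl(\mu(j)+n\sum_{i=1}^L\nu_i(j)\Bigr).
\]
\begin{enumerate}[label=(\roman*)]
\item The optimal allocation in round $t$ is the score rule $\bx^w$ on $J$, uniquely
up to a set of measure zero. That is, the item goes to the highest bidder of the
group $j\in J$ that maximizes $\phi_j(v_j)+w_j$.
\item The payments $p_{i,k}=\tau_{i,k}+\delta\nu_i(i^*)-o_i$ are optimal. Any other
optimal payment of buyer $(i,k)$ differs from this one, almost surely, by a
mean-zero function of the other buyers' bids.
\item If a buyer in group $i$ skips the round, the optimal allocation among the
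others is the score rule with weights $w_j-\delta\nu_i(j)$. This determines $o_i$.
\item The recursion continues with
\[
\mu^t(R)=\E\Bigl[\max_{j\in J}(Y_j+w_j)\Bigr]-n\sum_{i=1}^Lo_i,\qquad
\nu_i^t(R)=o_i+\frac1n\,\E\bigl[(v_i-Y_i)\one(i^*=i)\bigr].
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:dynamic}. We now read off the cases that FJU
state separately.

\paragraph{One feasible group:}
If $J=\{j\}$, then $i^*=i^\circ=j$ and $p_{i,k}=\tau_{i,k}$. The round is a
second-price auction within group $j$, with no reserve price.

\paragraph{Two groups, both feasible:}
Write $-i$ for the other group, and set $\Delta_i:=\nu_i(-i)-\nu_i(i)$,
$\Delta_0:=\mu(1)-\mu(2)$, and $\zeta_i:=\Prb(i^\circ=i)$ when a buyer in group
$i$ is absent. By (i), group $i$ wins when
\begin{equation}\label{eq:threshold}
\phi_i(v_i)-\phi_{-i}(v_{-i})\ \ge\ w_{-i}-w_i
\ =\ n\delta(\Delta_i-\Delta_{-i})+(-1)^i\delta\Delta_0 .
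\end{equation}
Since $\nu_i(i^*)=\nu_i(-i)-\Delta_i\one(i^*=i)$ and
$o_i=\delta(\nu_i(-i)-\Delta_i\zeta_i)$, part (ii) becomes
\[
p_{i,k}=\tau_{i,k}+\delta\Delta_i\bigl(\zeta_i-\one(i^*=i)\bigr).
\]
The two extra terms are the entry fee and the participation bonus. By (iii),
$\zeta_i$ is the probability of \eqref{eq:threshold} when group $i$ has $n-1$
bidders and the right-hand side is lowered by $\delta\Delta_i$. This is Theorem~2
of FJU.

\paragraph{Many groups:}
By (i), group $i$ wins when, for every $j\in J$,
\[
\phi_i(v_i)-\phi_j(v_j)\ \ge\ \delta n\sum_{\ell=1}^L\bigl(\nu_\ell(j)-\nu_\ell(i)\bigr)
+\delta\bigl(\mu(j)-\mu(i)\bigr).
\]
This is their Theorem~4. Assumption~\ref{as:sell} can also be dropped without
changing the proof: add the outcome $0$ to $J$ whenever $R[0]:=R/\delta$ is
feasible.

\begin{remark}[The meaning of optimality]\label{rem:scope}
As in the proof of FJU, each round is optimized with the continuation utilities
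held fixed. Theorem~\ref{thm:dynamic} is valid for any finite values of $\mu(j)$
and $\nu_i(j)$. It does not say that backward induction is best among all
mechanisms with commitment, and that stronger statement is false. Take $T=L=2$,
$n=1$, zero quotas, and values uniform on $[0,1]$. Backward induction earns
$1/3+5\delta/12$. The seller could instead charge the highest first-round bidder
the other bid plus $\delta/2$, and give her the second item for free. A buyer who
skips the first round gets nothing. This mechanism is EPIC and IR, and it earns
$1/3+\delta/2$.
\end{remark}

\section{Extension to Unbounded and Irregular Virtual Values}\label{sec:extension}

Assumption~\ref{as:regular} excludes a density that vanishes at $\underline v_i$,
where the virtual value may tend to $-\infty$. The model also excludes unbounded
supports. Theorem~\ref{thm:dynamic} does not use boundedness, and the next result
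says exactly when Theorem~\ref{thm:static} survives without it.

\begin{proposition}\label{prop:unbounded}
Suppose each $\phi_i$ is finite and strictly increasing on
$(\underline v_i,\bar v_i)$. Allow $\phi_i(\underline v_i)=-\infty$, and allow
$\bar v_i=\infty$ if the mean is finite. Let $I:=\{i:\alpha_i>0\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_i\alpha_i<1$, then Theorem~\ref{thm:static} holds as stated.
\item If $\sum_i\alpha_i=1$, then the optimal fair allocation exists, is almost
surely unique, and is a score rule on $J=I$. Theorem~\ref{thm:static} holds as
stated if and only if some $\phi_i$ with $i\in I$ is bounded below and every
$\phi_j$ with $j\notin I$ is bounded above.
\end{enumerate}
\end{proposition}

For example, let two groups have quotas $1/2$ and density $2v$ on $[0,1]$, so that
$\phi_i(v)=3v/2-1/(2v)$. Fair mechanisms exist, but all finite subsidies leave the
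item unsold with positive probability. The program therefore has no Lagrange
multipliers, and the reserve price has to be removed altogether.

FJU also discuss ironing. Ironed virtual values may have atoms, so ties must be
split in the right proportions, and we now allow lotteries. Suppose each $f_i$ is
continuous and positive on its compact support. Proposition~\ref{prop:myerson}
remains true for $x_{i,k}\in[0,1]$. By \citet[Section~6]{Myerson}, there is a
bounded nondecreasing function $\bar\phi_i$, the ironed virtual value, such that
\begin{equation}\label{eq:iron}
\E[\phi_i(v_{i,k})x_{i,k}]\le\E[\bar\phi_i(v_{i,k})x_{i,k}]
\end{equation}
whenever $x_{i,k}$ is nondecreasing in $v_{i,k}$. Equality holds if $x_{i,k}$
depends on $v_{i,k}$ only through $\bar\phi_i(v_{i,k})$.

\begin{proposition}\label{prop:iron}
In this setting, compute scores with $\bar\phi_i$ in place of $\phi_i$. For $T=1$,
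there exist subsidies $\eta\ge0$ and an optimal fair mechanism that awards the item
to a highest score, using a lottery that depends only on who is tied. In a round
$t<T$, the mechanism of Theorem~\ref{thm:dynamic}(i)--(ii), with ties broken
uniformly at random, is optimal.
\end{proposition}

\section{Conclusion and Future Directions}

The subsidy theorem follows from one extremal choice and one inequality. The
choice uses only that winning probabilities are continuous and that subsidizing
one group never helps another. We have not revisited the approximation schemes of
FJU or their comparison of entry fees with bonuses. Remark~\ref{rem:scope} raises
the question of which fair mechanism is optimal when the seller can commit to
continuations other than those of backward induction.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:static}}\label{app:static}

The first lemma is Myerson's argument with a constant attached to each outcome.
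The numbers $o_i$ are zero in the static case and are included for later use.

\begin{lemma}\label{lem:score}
Fix a nonempty $J\subseteq\{0,\dots,L\}$ and real numbers $(w_j)_{j\in J}$ and
$(o_i)_{i\in[L]}$. Every one-round EPIC mechanism that has $i^*\in J$ almost surely,
and gives each type of each buyer $(i,k)$ expected utility at least $o_i$,
satisfies
\[
\E\Bigl[\sum_{i,k}p_{i,k}+w_{i^*}\Bigr]\ \le\
\E\Bigl[\max_{j\in J}(Y_j+w_j)\Bigr]-\sum_{i,k}o_i .
\]
Equality holds if and only if $\bx=\bx^w$ almost surely and $\E[u_{i,k}]=o_i$ for
all buyers. The rule $\bx^w$ with payments $\tau_{i,k}-o_i$ is such a mechanism and
attains equality.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:myerson}, the lowest type of buyer $(i,k)$ has expected
utility $\E[u_{i,k}]$, so $\E[u_{i,k}]\ge o_i$. By the same proposition, the
left-hand side equals
\[
\E\Bigl[\sum_{i,k}\phi_i(v_{i,k})x_{i,k}+w_{i^*}\Bigr]-\sum_{i,k}\E[u_{i,k}].
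\]
The expression in the first expectation is the score of whoever receives the item.
It is at most the highest score, and almost surely only one participant has that
score. This proves the inequality and the condition for equality. Finally, $\bx^w$
is nondecreasing in each buyer's own value. With payments $\tau_{i,k}-o_i$, it is
therefore EPIC and gives her utility $o_i+\int x^w_{i,k}\,dz\ge o_i$.
\end{proof}

Let $q_i(\eta)$ be the probability that group $i$ wins under $\bx^\eta$.

\begin{lemma}\label{lem:subsidy}
There is an $\eta\in[0,\infty)^L$ such that $q_i(\eta)\ge\alpha_i$ for all
$i\in[L]$, with equality whenever $\eta_i>0$.
\end{lemma}

\begin{proof}
Choose $B>0$ so that the event
\begin{equation}\label{eq:cap}
A:=\{Y_i+B>Y_j\text{ for all }0\le i,j\le L\}
\quad\text{satisfies}\quad \Prb(A)\ge\sum_{j=1}^L\alpha_j .
\end{equation}
Since the $Y_i$ are bounded, any large $B$ makes $A$ certain.

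At any given $\eta$, there is almost surely no tie, and then the winner is the
same for all nearby subsidies. Hence each $q_i$ is continuous, by bounded
convergence. The set
\[
K:=\bigl\{\eta\in[0,B]^L:\ \eta_i\,(q_i(\eta)-\alpha_i)\le0\text{ for all }i\in[L]\bigr\}
\]
is thus compact, and it contains $0$. Let $\eta$ maximize $\sum_i\eta_i$ over $K$.
By the definition of $K$, it suffices to show that $q_i(\eta)\ge\alpha_i$ for all
$i$.

Suppose $q_i(\eta)<\alpha_i$. A small increase in $\eta_i$ preserves this
inequality and cannot increase $q_j$ for $j\ne i$. Maximality therefore forces
$\eta_i=B$. Let $S:=\{j:\eta_j>0\}$, which contains $i$. On $A$, group $i$
outscores the seller and every group outside $S$, so the winning group lies in
$S$. Also, $q_j(\eta)\le\alpha_j$ for all $j\in S$, strictly for $j=i$. Thus
\[
\Prb(A)\ \le\ \sum_{j\in S}q_j(\eta)\ <\ \sum_{j\in S}\alpha_j\ \le\ \Prb(A),
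\]
a contradiction.
\end{proof}

To prove the theorem, take $\eta$ from Lemma~\ref{lem:subsidy}. Every fair
mechanism has $\E[\eta_{i^*}]\ge\sum_i\eta_i\alpha_i$. If it is also EPIC and IR,
then Lemma~\ref{lem:score} with $w=\eta$ and $o_i=0$ gives
\begin{equation}\label{eq:chain}
\E\Bigl[\sum_{i,k}p_{i,k}\Bigr]
\ \le\ \E\Bigl[\sum_{i,k}p_{i,k}+\eta_{i^*}\Bigr]-\sum_i\eta_i\alpha_i
\ \le\ \E\Bigl[\max_{0\le j\le L}(Y_j+\eta_j)\Bigr]-\sum_i\eta_i\alpha_i .
\end{equation}
The rule $\bx^\eta$ with payments $\tau_{i,k}$ is fair and makes the first
inequality tight, by Lemma~\ref{lem:subsidy}. It is EPIC and IR and makes the
second tight, by Lemma~\ref{lem:score}. It is therefore optimal. Any other optimal
mechanism must also make the second inequality tight, so its allocation equals
$\bx^\eta$ almost surely. Since each $\phi_i$ is strictly increasing, this gives
(i) and (ii). The last assertion follows from $\Prb(G_i)=q_i(\eta)$.
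\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:dynamic}}\label{app:dynamic}

Substitute $\tilde p_{i,k}:=p_{i,k}-\delta\nu_i(i^*)$. The total utilities of buyer
$(i,k)$ and of the seller become
\[
v_{i,k}x_{i,k}-\tilde p_{i,k}
\qquad\text{and}\qquad
\sum_{i,k}\tilde p_{i,k}+w_{i^*}.
\]
The problem in round $t$ is now exactly the one that Lemma~\ref{lem:score} solves,
with payments $\tilde p_{i,k}$. Its solutions have $\bx=\bx^w$ almost surely and
$\tilde p_{i,k}=\tau_{i,k}-u_{i,k}$ with $\E[u_{i,k}]=o_i$, and the choice
$u_{i,k}=o_i$ is optimal. This proves (i), (ii), and the formula for $\mu^t$.

By Proposition~\ref{prop:myerson}, the expected total utility of buyer $(i,k)$ is
$o_i+\E[(v_{i,k}-\phi_i(v_{i,k}))x_{i,k}]$. The buyers of a group are symmetric, so
averaging over $k$ gives the formula for $\nu_i^t$.

If a buyer in group $i$ is absent, we make the same substitution for the remaining
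buyers only. This removes one term $\delta\nu_i(j)$ from each $w_j$.
Lemma~\ref{lem:score} does not use equal group sizes, and its optimal allocation
does not depend on the outside options. This proves (iii). \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:unbounded}}

The variables $\phi_i(v_{i,k})$ are integrable, because the means are finite.
Proposition~\ref{prop:myerson} and Lemma~\ref{lem:score} therefore still apply.
Boundedness was used only to obtain \eqref{eq:cap}. Since $\Prb(A)\to1$ as
$B\to\infty$, that condition can be met whenever $\sum_i\alpha_i<1$. This proves (i).

Now let $\sum_i\alpha_i=1$. Every fair mechanism then has $i^*\in I$ almost surely.
Repeat the proof of Lemma~\ref{lem:subsidy} for score rules on $J=I$, with all
indices restricted to $I$ and with $B$ so large that
$\Prb(A^c)<\min_{j\in I}\alpha_j$. If $q_i(\eta)<\alpha_i$, then $\eta_i=B$ as
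before. The $q_j$ and the $\alpha_j$ both sum to one, so some $j\in I$ has
$q_j(\eta)>\alpha_j$, and hence $\eta_j=0$. That group never wins on $A$, which gives
the contradiction $\alpha_j<q_j(\eta)\le\Prb(A^c)<\alpha_j$. Hence
$q_i(\eta)=\alpha_i$ for all $i\in I$. Optimality and uniqueness follow from
\eqref{eq:chain} with the maximum taken over $I$.

If the two boundedness conditions hold, add a large common constant to the subsidies
in $I$ and give no subsidy to the other groups. The seller and the groups outside
$I$ then never have the highest score, so the same allocation has the form in
Theorem~\ref{thm:static}. If either condition fails, then by independence every
finite subsidy vector gives $i^*\notin I$ with positive probability, which violates
fairness. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:iron}}

Put $Y_i:=\bar\phi_i(v_i)$. By \eqref{eq:iron}, the bound in Lemma~\ref{lem:score}
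holds with these $Y_i$, also for lotteries. Consider any rule that selects a highest
score by a lottery depending only on who is tied. With the other bids fixed, a buyer
wins with probability $0$, a constant, or $1$, according as her score is below, equal
to, or above the best rival score. The rule is thus monotone and depends on her value
only through $\bar\phi_i$. With payments $\tau_{i,k}-o_i$, it attains the bound. The
substitution in Appendix~\ref{app:dynamic} now proves the dynamic claim.

For the static claim, by \eqref{eq:chain} it remains to find subsidies and a lottery
for which the conclusion of Lemma~\ref{lem:subsidy} holds. The proof of that lemma used
only boundedness and the absence of ties. Apply it to $Y_i+\varepsilon U_i$ for
$i\in[L]$, where the $U_i$ are independent uniform variables on $[0,1]$ and
$0<\varepsilon\le1$. One cap $B$ works for all $\varepsilon$. We obtain subsidies
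$\eta^\varepsilon\in[0,B]^L$ and outcomes $i^\varepsilon$.

Choose a sequence $\varepsilon\to0$ along which $\eta^\varepsilon\to\eta$, and let $Z$
be the random set of $j\in\{0,\dots,L\}$ that maximize $Y_j+\eta_j$. Along a further
subsequence, the finitely many limits
\[
m(S,j):=\lim\Prb(Z=S,\ i^\varepsilon=j)
\]
exist, and $\sum_jm(S,j)=\Prb(Z=S)$. At each profile, $i^\varepsilon\in Z$ for all
small $\varepsilon$ in the sequence. Hence $m(S,j)=0$ unless $j\in S$.

When $Z=S$, choose outcome $j$ with probability $m(S,j)/\Prb(Z=S)$, or uniformly from
$S$ if $\Prb(Z=S)=0$. Within the chosen group, pick uniformly among the buyers with the
highest score. Group $j$ then wins with probability
$\lim\Prb(i^\varepsilon=j)\ge\alpha_j$. If $\eta_j>0$, then $\eta_j^\varepsilon>0$
eventually, so this probability equals $\alpha_j$. \hfill$\blacksquare$

\end{document}
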